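\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}
\usepackage{microtype}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand\BB{{\mathcal B}}
\newcommand\CC{{\mathcal C}}
\newcommand\FF{{\mathcal F}}
\newcommand\HH{{\mathcal H}}
\newcommand\UU{{\mathcal U}}
\newcommand\Ft{{\mathbb F}_2}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Tree}{\textup{(Tree)}}
\newcommand{\Word}{\textup{(Word)}}

\title{Decidability of linear clique-width in stable graph classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that it is decidable whether a graph class given by finitely many forbidden induced subgraphs has bounded linear clique-width, provided that the class omits some half-graph. We do so by showing that unbounded width always has one of two causes, which can be detected using monadic second-order logic on trees and on words.
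\end{abstract}

\maketitle

\section{Introduction}

A hereditary class can be specified from the outside by its {\em basis} of minimal forbidden substructures, or from the inside by a way of building its members. Much of the work on such classes consists of passing from one description to the other. For geometric grid classes of permutations, whose members are built from words \cite{AABRV}, Braunfeld \cite{Braunfeld} showed that the basis can be computed. He closed with the converse problem from \cite{AABRV}, of recognizing from a finite basis that such an encoding exists. He also showed that subclasses of geometric grid classes, like graph classes of bounded lettericity, are characterized by having quantifier-free interpretations in words, and pointed to bounded linear clique-width as the result of allowing quantifiers.

We study the converse problem for graphs, at this greater level of generality. A graph class has bounded linear clique-width exactly when it can be interpreted in words using monadic second-order logic (MSO), so we are asking whether one can tell from the basis that the theory of regular languages applies to a class. For tree-width, the corresponding problem was solved by Lozin and Razgon \cite{LR}, and M\"ahlmann \cite{Mahlmann} found the obstructions to bounded shrub-depth. For clique-width and its linear variant, classes have mostly been treated one small basis at a time (see the survey \cite{DJP}). The general results on linear clique-width concern cographs \cite{BKV}, the reduction to prime graphs \cite{BOV}, and classes already known to have bounded clique-width \cite{BO}. One difficulty is that minimal classes of unbounded width can be aperiodic \cite{BC,LRZ}, so it is unclear that unboundedness should have any finite proof.

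We solve the problem for {\em stable} classes, meaning those that omit some half-graph. These include all classes omitting a biclique as a subgraph, as well as dense classes such as their complements and classes of line graphs. No bound on any width parameter is assumed, and stability is easily checked from the basis.

\begin{theorem}[Theorem \ref{thm:decide}]
Given a finite set $\BB$ of graphs such that $\Av(\BB)$ is stable, it is decidable whether $\Av(\BB)$ has bounded linear clique-width. If it does, then a bound is computable from $\BB$.
\end{theorem}

The algorithm rests on a structure theorem. A {\em template} is a graph together with a rule for joining two copies of it, and its {\em thickenings} consist of many copies joined by this rule (see Section \ref{sec:templates}).

\begin{theorem}[Theorem \ref{thm:main}]
A finitely based stable class has unbounded linear clique-width if and only if it contains one of the following.
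\begin{enumerate}
\item A class of bounded clique-width and unbounded linear clique-width.
\item All thickenings of a family of connected templates that have bounded width and arbitrarily many types.
\end{enumerate}
\end{theorem}

The classes in (1) have been described by Boja\'nczyk and Ohlmann \cite{BO}, and the templates in (2) can be taken to form a regular language. So aperiodic obstructions cannot be isolated by a finite basis in a stable class.

The proof has two parts. We first use ultrapowers to find connected templates with many types, and splice these into paths. If the paths cannot be pumped, we apply the first step to the paths themselves, which adds a level of nesting. Stability then bounds the number of levels.

We stress that stability is used throughout. The inversion graphs of most permutation classes contain all half-graphs, so we do not settle the problem for permutations, or for all graph classes.

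\section{Preliminaries}

We refer to \cite{CE} for clique-width, MSO, and transductions, and to \cite{Hodges} for ultraproducts.

\subsection{Graphs and width}

Graphs are simple, and are finite unless we say otherwise. We write $e(x,y) \in \Ft$ for adjacency, and $\Av(\BB)$ for the class of graphs with no induced subgraph in $\BB$.

The {\em cut-rank} $\rho(X)$ of a set of vertices is the rank of the matrix $(e(x,y))_{x \in X, y \notin X}$. A graph has {\em linear rank-width} at most $w$ if its vertices can be ordered so that every initial segment has cut-rank at most $w$. It has {\em rank-width} at most $w$ if its vertices are the leaves of a binary tree in which the set of leaves below each node has cut-rank at most $w$. Rank-width and clique-width bound each other computably \cite{OS}, and so do their linear versions. We use them interchangeably.

A set $W$ is {\em well-linked} if $\rho(X) \geq \min(|W \cap X|, |W \setminus X|)$ for every $X$.

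\begin{theorem}[{\cite[Theorem 5.2]{OS}}] \label{thm:linked}
A graph of rank-width greater than $n$ has a well-linked set of size $n$.
\end{theorem}

A graph is {\em tree-like of height $h$} if it is a subdivision of the complete binary tree of height $h$, or the line graph of such a subdivision.

\begin{theorem}[\cite{Hickingbotham}] \label{thm:hick}
For all $\Delta$ and $h$, every graph of maximum degree at most $\Delta$ and sufficiently large path-width has an induced subgraph that is tree-like of height $h$.
\end{theorem}

A {\em $k$-flip} of a graph is obtained by coloring the vertices with $k$ colors, and adding to $e(x,y)$, for $x \neq y$, a symmetric function of the colors of $x$ and $y$.

\begin{lemma} \label{lem:treelike}
Fix $k$, and for each $h$ let $G_h$ be a $k$-flip of a tree-like graph of height $h$. Then the $G_h$ have bounded rank-width and unbounded linear rank-width.
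\end{lemma}
\begin{proof}
A $k$-flip changes each cut-rank by at most $k$, so we may ignore the flips. Tree-like graphs have tree-width at most 2, and so bounded rank-width. They have unbounded path-width and maximum degree at most 4. The latter means that at most $4\rho(X)$ vertices of a set $X$ have a neighbor outside $X$, so their linear rank-width is unbounded too.
\end{proof}

\subsection{Stability}

A {\em half-graph of order $n$} in a graph consists of distinct vertices $a_1, \dots, a_n, b_1, \dots, b_n$ with $e(a_i,b_j) = 1 \iff i \leq j$. A class is {\em stable} if the half-graphs in its members have bounded order. By Ramsey's theorem we need only consider half-graphs in which each side is a clique or an independent set. So if the graphs in $\BB$ have at most $q$ vertices, then $\Av(\BB)$ is stable if and only if it omits the four such half-graphs of order $q$.

\begin{lemma} \label{lem:stable}
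For every stable class there is a $d$ such that the following hold in its members.
\begin{enumerate}
\item For each $n$, every sufficiently large set of vertices has a subset of size $n$ in which each vertex of the graph has at most $d$ neighbors or at most $d$ non-neighbors.
\item There are no vertices $x_\eta$ $(\eta \in \{0,1\}^{<d})$ and $y_\nu$ $(\nu \in \{0,1\}^d)$ such that $e(x_\eta, y_\nu) = \epsilon$ whenever $\eta\epsilon$ is a prefix of $\nu$.
\item For each $n$, among sufficiently many vertices with distinct neighborhoods in a set $X$, there are $u_1, \dots, u_n$ for which we can find $x_1, \dots, x_n \in X$ with $e(u_a,x_a) \neq e(u_b,x_a)$ whenever $a \neq b$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) see \cite{MS}, and for (2) see \cite[Lemma 6.7.9]{Hodges}. For (3), take a large subset as in (1). Every $u$ in it, with at most one exception, is among the at most $d$ exceptional vertices for some $x_u \in X$. Direct an edge from $u$ to the other exceptional vertices for $x_u$. This digraph has bounded out-degree, so it has a large independent set.
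\end{proof}

\subsection{Templates} \label{sec:templates}

\begin{definition}
A {\em template} $K$ is a graph whose vertices are divided into a set $M$ of {\em moving} vertices and a set $F$ of {\em fixed} vertices, together with a symmetric function $D \colon M \times M \to \Ft$.

The {\em thickening} $K[m]$ is the graph consisting of $F$ and $m$ disjoint copies $M^1, \dots, M^m$ of $M$, called {\em columns}. Each $M^a \cup F$ induces a copy of $K$, and $e(u^a,v^b) = D(u,v)$ for $a \neq b$.

Distinct $u,v \in M$ are {\em linked} if $e(u,v) \neq D(u,v)$, and $K$ is {\em connected} if the links form a connected graph on $M$. The {\em type} of $u \in M$ consists of the functions $D(u,\cdot)$ on $M$ and $e(u,\cdot)$ on $F$.

The template is {\em pure} if $F = \emptyset$. A pure template has {\em width} at most $w$ if $M$ can be ordered so that every initial segment has cut-rank at most $w$ with respect to both $e$ and $D$.
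\end{definition}

For example, let $K$ be pure and edgeless, and let $D$ be the adjacency function of a path. Then $K$ is connected, and $K[m]$ is a row of independent sets, each joined to the next by the complement of a matching. Thickened paths of this sort are among the patterns of Brignall and Cocks \cite{BC}, which also play a central role in \cite{DMT}.

Pure templates can be encoded by words, just as graphs are encoded by linear clique-width expressions. Let $\emptyset = X_0 \subset \dots \subset X_\ell = M$. Call two vertices of $X_i$ equivalent if no vertex outside $X_i$ distinguishes them by $e$ or by $D$, and suppose that each $X_i$ has at most $c$ classes, which we number. The step from $X_i$ to $X_{i+1}$ is described by a {\em letter}, which records
\begin{itemize}
\item the template induced on the new vertices,
\item the values of $e$ and $D$ between each new vertex and each old class,
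\item the class in $X_{i+1}$ of each new vertex and each old class.
\end{itemize}
Every word in such letters builds a pure template whose vertices are colored by classes. Words over finitely many letters build templates of bounded width, and do so by an MSO transduction. By compositionality \cite{CE}, for each quantifier rank, the MSO theory of the colored template after a letter is applied depends only on the letter and on the theory beforehand.

\subsection{Notation}
From now on, $\CC = \Av(\BB)$ for a finite set $\BB$ of graphs with at most $q \geq 2$ vertices. After Section \ref{sec:recognize}, we assume that $\CC$ is stable and take $d$ from Lemma \ref{lem:stable}. A possibly infinite graph is {\em allowed} if it has no induced subgraph in $\BB$, and a template is {\em allowed} if all its thickenings are. The two obstructions are the following.
\begin{description}
\item[\Tree] Some subclass of $\CC$ has bounded clique-width and unbounded linear clique-width.
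\item[\Word] For some $w$, there are allowed connected pure templates of width at most $w$ with arbitrarily many types.
\end{description}
In Ramsey arguments, ``many'' and ``large'' refer to quantities that can be made arbitrarily large by taking the preceding ones large enough.

\section{Recognizing the possible outcomes} \label{sec:recognize}

We show here that boundedness and each of the two obstructions can be confirmed when they hold. The first argument is the one-point extension argument of \cite{Braunfeld}.

\begin{proposition} \label{prop:bounded}
Given $\BB$ and $w$, it is decidable whether every graph in $\CC$ has linear rank-width at most $w$.
\end{proposition}
\begin{proof}
The excluded vertex-minors for linear rank-width at most $w$ have computably bounded size \cite{KKKO}. So by \cite{CO}, we can compute a sentence of MSO with parity predicates that defines these graphs. A smallest graph of $\CC$ violating the sentence has linear rank-width at most $w+1$. It is thus enough to look for one among the graphs of a known clique-width, where satisfiability for this logic is decidable \cite{CE}.
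\end{proof}

\begin{proposition} \label{prop:tree}
The set of $\BB$ satisfying \Tree\ is computably enumerable.
\end{proposition}
\begin{proof}
By \cite{BO}, a class of bounded clique-width and unbounded linear clique-width admits an MSO transduction whose outputs include all trees. Given $k$ and a transduction $\tau$, apply $\tau$ to the graphs in $\CC$ of clique-width at most $k$, and let $\FF$ consist of the minors of those outputs that are trees. Since transductions preserve bounded linear clique-width, \Tree\ holds if and only if $\FF$ contains all forests for some $k$ and $\tau$.

On forests, MSO transductions can produce incidence structures and take minors. So we can compute a hyperedge replacement grammar for $\FF$ \cite{CE}, and from this the excluded minors of $\FF$ \cite{CS}. We then check that none of them is a forest.
\end{proof}

\begin{proposition} \label{prop:word}
The set of $\BB$ satisfying \Word\ is computably enumerable. If \Word\ holds, then $\CC$ has unbounded clique-width.
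\end{proposition}
\begin{proof}
Fix $c$, and consider the finitely many letters that use $c$ classes and add one vertex. The words with some marked positions that build an allowed connected template, in which the marked vertices have distinct types, form an MSO-definable and hence regular language. We can decide whether its words have unboundedly many marks, and \Word\ holds if and only if they do for some $c$.

Now let $K$ be connected and pure, let $m > 6(w+1)|M|$, and suppose $K[m]$ has rank-width at most $w$. Fix $u_0 \in M$. Some set $X$ with $\rho(X) \leq w$ contains between one third and two thirds of the copies of $u_0$. If $u$ and $v$ are linked, then the indices $a$ with $u^a \in X$ and $v^a \notin X$ give a submatrix that is the identity plus a constant matrix, so there are at most $w+1$ of them. Using a spanning tree of links, $X$ splits at most $2(w+1)|M|$ columns. So one column lies inside $X$ and another lies outside it. Thus $D$ has rank at most $w$, and $K$ has at most $2^w$ types.
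\end{proof}

\section{Bounding the number of types}

In this section, we show that several kinds of templates cannot have many types without producing one of the obstructions. We begin with types that come from the fixed vertices.

\begin{lemma} \label{lem:hubs}
Suppose \Tree\ fails. For every $k$ there is a $k'$ such that if an allowed connected template has at most $k$ types after deleting its fixed vertices, then it has at most $k'$ types.
\end{lemma}
\begin{proof}
Suppose $K$ is such a template with many types. Then many fixed vertices have distinct neighborhoods in $M$. Choose a large set of these, called {\em hubs}, that satisfies Lemma \ref{lem:stable}(1) and is a clique or an independent set. Delete the other fixed vertices.

Give the hubs one color. Color each $u \in M$ by $D(u,\cdot)$ and by its adjacency to the majority of the hubs. This coloring gives a $(2k+1)$-flip $H$ of $K[m]$ in which each column is a copy of the link graph, there are no edges between columns or between hubs, and every vertex is adjacent to at most $d$ hubs. After discarding at most one hub, each has a neighbor. For hubs $a \neq b$, let $P_{ab}$ be a shortest path of links from a neighbor of $a$ to a neighbor of $b$, so that $a P_{ab} b$ is an induced path in $H$. By Ramsey's theorem, we may assume one of two cases.

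First, suppose each $P_{ab}$ has fewer than $2q$ vertices. Then it has at most $2qd$ neighboring hubs, so random sampling gives a large set of hubs in which no $P_{ab}$ has a third neighboring hub. Placing the paths in separate columns, we find an induced subdivision of a large binary tree in $H$.

Second, suppose each $P_{ab}$ has at least $2q$ vertices. Choose many disjoint pairs $(a_i,b_i)$ whose paths $P_i$ agree in the colors of their first $q$ and last $q$ vertices. These end segments have at most $2qd$ neighboring hubs, so we may assume they have none in the other pairs. Take a complete binary tree of any height, label its levels alternately by $a$ and $b$, and subdivide each edge by a copy of $P_1$ running from its $a$-end to its $b$-end. Call the result $Y$, and give the original nodes the color of the hubs.

We claim that every induced subgraph of $Y$ on at most $q$ vertices embeds in $H$ with its colors, if $m \geq q$. Each of its components is a subpath of $P_1$, or is one original node with at most three pieces of end segments. Place the components of the first sort in separate columns. They have at most $qd$ neighboring hubs. Assign to each remaining component its own pair $(a_i,b_i)$ avoiding these hubs, and realize it using $a_i$ or $b_i$ and pieces of $P_i$ in new columns. This proves the claim, so undoing the flip on $Y$ gives an allowed graph.

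In both cases, Lemma \ref{lem:treelike} gives \Tree.
\end{proof}

\begin{lemma} \label{lem:few}
Suppose \Tree\ and \Word\ fail, and let $K$ be an allowed template.
\begin{enumerate}
\item If $M' \subset M$ induces a connected pure template of width at most $w$, then the number of types of $K$ appearing in $M'$ is bounded in terms of $w$.
\item The number of types appearing in a ball of radius $r$ in the link graph is bounded in terms of $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The pure template on $M'$ has boundedly many types, since \Word\ fails. Add $F$ and one further column of $K$ to it as fixed vertices. The result is allowed and distinguishes the same types as $K$, so Lemma \ref{lem:hubs} applies.

(2) Otherwise, take many paths of length at most $r$ from the center to vertices of distinct types. By Ramsey's theorem, we may assume that they have the same length, and that equality, $e$, and $D$ between vertices on the $i$th and $i'$th paths depend only on their positions on these paths and on the order of $i$ and $i'$. Listing the paths one after another shows that their union has bounded width, contradicting (1).
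\end{proof}

\section{Finding templates with many types} \label{sec:find}

We will need to find templates both in graphs of large clique-width and inside other templates. The following setting covers both cases.

\begin{definition}
A {\em switchable graph} is a possibly infinite graph $G$, with a second graph $S$ of maximum degree at most 2 on the same vertices, such that every graph obtained by changing $e$ on some set of $S$-edges is allowed. We call these graphs {\em switchings} of $G$.

A {\em $t$-chain} is a strictly increasing sequence of finite sets of vertices, each having cut-rank at most $t$ and at most $t$ outgoing $S$-edges. We say $G$ is {\em chain-free} if, for every $t$, its $t$-chains have bounded length.

A template $K$ {\em occurs} in $G$ if every $K[m]$ is an induced subgraph of a switching of $G$, in such a way that each $S$-edge in it that meets a column joins linked vertices of that column.
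\end{definition}

\subsection{A chain-free graph}

The next lemma is a replacement argument, of the kind used to bound the size of obstructions in \cite{Lagergren,KKKO}.

\begin{lemma} \label{lem:start}
If $\CC$ has unbounded clique-width, then there is an infinite chain-free switchable graph.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:linked}, we may let $G_n$ be a smallest graph in $\CC$ having a well-linked set $W$ of size $n$. We claim there is a function $f$, independent of $n$, such that $|Z| \leq f(t)$ whenever $Z$ is disjoint from $W$ and $\rho(Z) \leq t$.

Let $Y$ be the complement of $Z$. Choose $\alpha \colon Z \to \Ft^t$ and $\beta \colon Y \to \Ft^t$ with $e(z,y) = \alpha(z) \cdot \beta(y)$. Given partitions $Z = Z_1 \cup Z_2$ and $Y = Y_1 \cup Y_2$, write $\alpha_i$ and $\beta_i$ for the restrictions, viewed as matrices with $t$ columns. The matrix of the cut $Z_1 \cup Y_1$ has the form
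\[ \begin{pmatrix} P & \alpha_1 \beta_2^T \\ \beta_1 \alpha_2^T & Q \end{pmatrix}. \]
Define subspaces of $\Ft^{2t}$ by
\begin{align*}
R_Z &= \{ (\xi,\eta) : a\alpha_1 = \xi \text{ and } aP = \eta\alpha_2^T \text{ for some } a \},\\
R_Y &= \{ (\xi,\eta) : b\beta_1 = \eta \text{ and } bQ = \xi\beta_2^T \text{ for some } b \}.
\end{align*}
The map $(a,b) \mapsto (a\alpha_1, b\beta_1)$ sends the left kernel of the cut matrix onto $R_Z \cap R_Y$. Its kernel is the product of the left kernels of $(P \mid \alpha_1)$ and $(Q \mid \beta_1)$. Therefore
\[ \rho(Z_1 \cup Y_1) = \rk(P \mid \alpha_1) + \rk(Q \mid \beta_1) - \dim(R_Z \cap R_Y). \]
For fixed $Y_1$, a choice of $Z_1$ with $\rk(P \mid \alpha_1) > 2t$ gives a larger value than $Z_1 = \emptyset$. So the minimum over $Z_1$ depends on $(Z,\alpha)$ only through the set of pairs $(\rk(P \mid \alpha_1), R_Z)$ with first entry at most $2t$. Record this set, along with the $\alpha$-colored induced subgraphs of $Z$ on at most $q$ vertices. There are finitely many possible records. Replacing $Z$ by a colored graph with the same record keeps the graph allowed and $W$ well-linked, so the claim follows from minimality.

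Let $G$ be a non-principal ultraproduct of the $G_n$, with $S$ empty. A finite set of cut-rank at most $t$ in $G$ gives, for arbitrarily large $n$, a set $X$ of the same size in $G_n$ with $\rho(X) \leq t$. For large $n$ we have $|W \setminus X| > t$, and so $|W \cap X| \leq t$. Then $\rho(X \setminus W) \leq 2t$, so $|X| \leq f(2t) + t$. Thus $G$ is chain-free.
\end{proof}

\subsection{Components of an ultrapower}

The rest of the section proves the following.

\begin{proposition} \label{prop:find}
Suppose \Tree\ fails. Then connected templates with arbitrarily many types occur in every infinite chain-free switchable graph.
\end{proposition}

Suppose that \Tree\ fails, and that the connected templates occurring in some infinite chain-free switchable graph have at most $k$ types. Fix a non-principal ultrafilter $\UU$ on $\mathbb N$, and let $\HH$ consist of this graph and its finitely iterated ultrapowers. By \L o\'s's theorem, our assumptions hold for every member of $\HH$.

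Let $G \in \HH$, and let $G^*$ be its ultrapower. We call the vertices $u = [u_n]$ of $G^* \setminus G$ {\em new}. No $S$-edge joins a new vertex to $G$. The {\em limit type} $p_u$ of a new vertex is the function $e(u,\cdot)$ on $G$. For new $u$ and $v$, let $D(u,v) = \lim_\UU p_u(v_n)$.

\begin{lemma} \label{lem:copies}
The function $D$ is symmetric. Let $M$ be a finite set of new vertices and let $F \subset G$ be finite. Then there are indices $n_1, n_2, \dots$ in any given member of $\UU$ such that, writing $u^a = u_{n_a}$, the sets $F, M^1, M^2, \dots$ are disjoint with no $S$-edges between them, each $M^a \cup F$ is a copy of $M \cup F$ with respect to $e$ and $S$, and $e(u^a,v^b) = D(u,v)$ for $a \neq b$.
\end{lemma}
\begin{proof}
Choose the indices in turn. For $\UU$-most $n$, the vertices $u_n$ form a copy of $M$ over $F$, avoid the earlier vertices and their $S$-neighbors, satisfy $p_u(v_n) = D(u,v)$, and satisfy $e(u_n,y) = p_u(y)$ for each earlier $y$. This gives $e(u^a,v^b) = D(u,v)$ for $a > b$. If $D(u,v) \neq D(v,u)$, then we obtain arbitrarily large half-graphs in $G$.
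\end{proof}

In particular, $D(u,v)$ depends only on $p_u$ and $p_v$. We say distinct new vertices $u,v$ are {\em joined} if they form an $S$-edge or $e(u,v) \neq D(u,v)$. A {\em component} will mean a connected component of the resulting graph. This is a version of the decomposition by forking in \cite{BS}, which was applied to graphs in \cite{Flipper}.

Each component has at most $k$ limit types. Otherwise, take a finite connected subset $M$ with more, and a finite $F \subset G$ distinguishing them. After switching so that all $S$-edges in $M$ are links, Lemma \ref{lem:copies} shows that a connected template with more than $k$ types occurs in $G$. We will also use that if $u$ is new and $y \neq u$ is not joined to $u$, then $e(u,y)$ depends only on $p_u$ and $y$.

\begin{lemma} \label{lem:degree}
Every component has vertices of arbitrarily large (possibly infinite) degree.
\end{lemma}
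\begin{proof}
First suppose a component $C$ is finite, and let $C_n = \{u_n : u \in C\}$. For $\UU$-most $n$, no $S$-edge leaves $C_n$, and $e(u_n,y) = p_u(y)$ for all $u \in C$ and $y \in G \setminus C_n$. Indeed, a sequence of counterexamples $y_n$ would define a new vertex outside $C$ that is joined to $C$. Any union of disjoint such sets $C_n$ has cut-rank at most $|C|$, which contradicts that $G$ is chain-free.

So suppose $C$ is infinite with maximum degree $\Delta$. Each finite induced subgraph of $C$ has an allowed $k$-flip, obtained by switching $G^*$ so that $e \neq D$ on its $S$-edges. By Theorem \ref{thm:hick} and Lemma \ref{lem:treelike}, these subgraphs have bounded path-width. Let $p$ be least such that $C$ has balls of every radius with path-width at most $p$. Then for some $r$, every ball of radius $r$ has path-width at least $p$.

Take a ball $B = B(v,R)$ of path-width at most $p$, with $R$ large. Let $P$ be a shortest path in $B$ from the first to the last nonempty bag of a path decomposition of width $p$. Then $B \setminus P$ has path-width less than $p$, so each vertex of $B(v,R-r)$ is within distance $r$ of $P$. As $P$ has at most $2R+1$ vertices,
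\[ |B(v,R-r)| \leq (2R+1)(\Delta+1)^r. \]
So for many $i \leq R-r$, the sphere of radius $i$ around $v$ has at most $s = 4(\Delta+1)^r$ vertices. The corresponding balls have cut-rank at most $k+s$ in $G^*$, and at most $2s$ outgoing $S$-edges. This contradicts that $G^*$ is chain-free.
\end{proof}

\subsection{Building trees}

The neighbors of a vertex of large degree give rise to a component in a further ultrapower, where we again find large degrees. We now repeat this to obtain \Tree.

In a colored graph with a linear order, an {\em $n$-witness} is a nonempty proper initial segment $I$, with vertices $u_i, u'_i \in I$ and $v_i \notin I$ for $i \in [n]$, such that $u_i$ and $u_i'$ have the same color and the matrix $(e(u_i,v_j) + e(u'_i,v_j))_{i,j}$ is invertible. It follows that $\rho(I) \geq n$.

\begin{lemma} \label{lem:blocks}
Let $n \geq 0$, let $G \in \HH$, and let $u$ lie in a component $C$ of $G^* \setminus G$. Then some finite subset of $C$ containing $u$ has a switching $Y$ that satisfies the following, when viewed as a pure template with the function $D$ and colored by limit types.
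\begin{enumerate}[(a)]
\item $Y$ is connected.
\item There is a binary tree with leaf set $Y$ such that the set $X$ of leaves below any node has at most $2k+1$ classes under the relation of having the same color and the same neighbors in $Y \setminus X$.
\item For some $m$, every linear order on $Y[m]$ has an $n$-witness.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $n$, for all $G$ and $u$ at once. For $n = 0$, take $Y = \{u\}$ and $m = 2$. Now assume the lemma for $n$.

By Lemma \ref{lem:degree}, choose $x_l \in C$ of degree at least $l$ for each $l$. Let $x_l = x_l^0, x_l^1, \dots$ be a shortest path in $C$ from $x_l$ to $u$, extended by repeating $u$. Color $C$ by limit types, leaving the rest of $G^*$ uncolored. Let $H \in \HH$ be the ultrapower of $G^*$, and let $x^i = [x_l^i] \in H$. The coloring extends to $H$ and $H^*$, and we call it the {\em outer} coloring. We regard $D$ as a function of outer colors, and write $D'$ for the corresponding function on $H^* \setminus H$.

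There are infinitely many colored $y \in H$ with $e(x^0,y) \neq D(x^0,y)$, so there is such a vertex $y_0 \in H^* \setminus H$. Let $Y'$ and $m'$ be given by the inductive hypothesis for $H$ and $y_0$.

Every vertex of $Y'$ has an outer color. To see this, suppose $y$ is colored and $z$ is joined to $y$. Take copies $y^1,y^2,z^1$ in $H$ by Lemma \ref{lem:copies}, preserving outer colors and their absence. Then $z^1$ is $S$-adjacent to $y^1$ or distinguishes $y^1$ from $y^2$. An uncolored vertex can do neither in $G^*$, nor therefore in $H$. Moreover, outer colors are determined by adjacency to a finite subset of $G \subset H$. So the limit type over $H$ of a vertex of $Y'$, which we call its {\em inner} color, determines its outer color.

Let $r = |Y'|+1$. Use Lemma \ref{lem:copies} to find $3m'$ copies of the vertex set of $Y'$ in $H$ over $\{x^0, \dots, x^r\}$, preserving outer colors. By \L o\'s's theorem, the same configuration appears in $G^*$ over $\{x_l^0, \dots, x_l^r\}$ for some $l$. Being colored, it lies in $C$. Let $Y$ consist of these copies and the whole path $Q$ from $x_l$ to $u$. Switch each copy as in $Y'$, so that together they induce $Y'[3m']$, and switch $Q$ so that its edges are links.

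(a) Every copy of $y_0$ is linked to $x_l$. If $y$ and $z$ are linked in $Y'$, then one of $e(y,z)$ and $D'(y,z)$ differs from $D(y,z)$. So in $Y$, either $y^a$ is linked to $z^a$ for all $a$, or $y^a$ is linked to $z^b$ for all $a \neq b$. It follows that $Q$ together with any two or more copies is connected.

This also shows that the copies lie within distance $|Y'|$ of $x_l$ in $C$, so they are not joined to the part of $Q$ beyond $x_l^r$. Hence we have the following.
\begin{itemize}
\item[$(*)$] The neighbors in $Y$ of a vertex of a copy, outside that copy, depend only on the copy and on the inner color of the vertex.
\end{itemize}
Its neighbors in $Q$ depend only on its inner color.

(b) Use the given tree within each copy, where the bound persists by $(*)$. Then merge the copies one at a time, and add the vertices of $Q$ in order. At each of these later nodes, the copies contribute at most $k$ classes. Since $Q$ is an induced path of links, it contributes at most $k+1$.

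(c) Let $m = |Y|+1$, and order $Y[m]$. Consider one column, and divide its copies of $Y'$ into three groups of size $m'$. Each group has an $n$-witness, whose segment we extend to an initial segment of $Y[m]$. Let $I$ be the middle one of these three segments. One of the other two groups meets $I$, and the remaining one meets its complement. The column stays connected when the middle group is deleted, so there are linked vertices $y \in I$ and $z \notin I$ outside the middle group.

Two columns $a \neq b$ give the same vertex $y$ of $Y$, say with segments $I_b \subset I_a$. Then $y^a, y^b \in I_a$ and $z^a \notin I_a$, where $z$ is the vertex found in column $a$, and $e(y^a,z^a) + e(y^b,z^a) = 1$. Add these three vertices to the witness from the middle group of column $a$. By $(*)$, the old rows of the matrix vanish at $z^a$. So the matrix is still invertible, and we have an $(n+1)$-witness.
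\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:find}]
The graphs $Y[m]$ of Lemma \ref{lem:blocks} are allowed by Lemma \ref{lem:copies}. They have rank-width at most $2k+1$ by (b), and unbounded linear rank-width by (c). This gives \Tree, a contradiction.
\end{proof}

\section{From templates to words} \label{sec:words}

The templates found in Section \ref{sec:find} may have large width. In this section we turn them into paths, and show that if these paths do not give \Word, then Proposition \ref{prop:find} applies to them. We assume throughout that \Tree\ and \Word\ fail.

\subsection{Nested templates}

To keep track of repeated applications of Proposition \ref{prop:find}, we allow several levels of thickening.

\begin{definition}
For $j \geq 1$, a {\em $j$-fold template} is a finite set $A$ with symmetric functions $D_0, \dots, D_j \colon A \times A \to \Ft$, where $D_0$ vanishes on the diagonal. Its thickening $A[m]$ is the graph on $A \times [m]^j$ with $e((u,s),(v,t)) = D_i(u,v)$, where $i$ is the last coordinate in which $s$ and $t$ differ, and $i = 0$ if $s = t$. It is {\em allowed} if every $A[m]$ is. Distinct $u,v \in A$ are {\em $i$-linked} if $D_0(u,v), \dots, D_i(u,v)$ are not all equal.
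\end{definition}

A 1-fold template is just a pure template. Given a forest of $i$-links, we can choose $s_u \in [2]^{i-1}$ for its vertices so that, for each of its edges $uv$, the last coordinate $l$ in which $s_u$ and $s_v$ differ (or $l=0$) satisfies $D_l(u,v) \neq D_i(u,v)$. To do so, move away from the roots, changing at most one coordinate at each step. We call this {\em flattening} the forest.

\begin{definition}
A {\em labeling} of $A$ consists of a set $\Lambda$, a symmetric matrix $D_\Lambda \colon \Lambda \times \Lambda \to \Ft$ with distinct rows, and a partial function $\lambda$ from $A$ onto $\Lambda$ such that $D_j(u,v) = D_\Lambda(\lambda(u),\lambda(v))$ on its domain.

A word $w$ over $\Lambda$ of length at least $q$ is {\em realized} if each of its factors of length $q$ is the sequence of labels on an induced path of $j$-links. It is {\em reduced} if no factor of length $q$ appears twice.
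\end{definition}

A pure template is labeled by its types. Given a word $w$ over $\Lambda$, define a template $P_w$ as follows. Its moving vertices are the positions of $w$, and it has one fixed vertex for each label. Both $e$ and $D$ are given by $D_\Lambda$, except that $e$ is changed on consecutive positions. So the links form a path, and two positions have the same type exactly when they have the same label.

\begin{lemma} \label{lem:lift}
If $w$ is realized in an allowed labeled $j$-fold template $A$, then $P_w$ is allowed.
\end{lemma}
\begin{proof}
Take at most $q$ vertices of $P_w[m]$. Divide them into single fixed vertices and maximal runs of consecutive positions in one column. Each part is the sequence of labels on an induced path of $j$-links. Flatten these paths, and give each its own value of the last coordinate. This embeds the chosen vertices in a thickening of $A$.
\end{proof}

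\subsection{Reduced words}

\begin{lemma} \label{lem:reduced}
For each $n$, every allowed connected pure template with sufficiently many types realizes a reduced word of length at least $n$.
\end{lemma}
\begin{proof}
We first find an induced path of links with many types. Suppose each has at most $k$ types. Take a minimal connected set $M'$ containing all the types, and a breadth-first search tree of its link graph. By minimality, a vertex that is not a cut vertex of $M'$ is the only one of its type in $M'$. Each branch has at most $k$ types, so the tree has many leaves. Always moving to a child with the most leaves below it, we get a branch $P$ whose vertices have many children $v_1, v_2, \dots$ outside $P$, listed in order along $P$.

If $v_i$ is not a cut vertex, let $Q_i = \{v_i\}$. Otherwise, take a component of $M' \setminus \{v_i\}$ avoiding the root. It consists of descendants of $v_i$ and contains a leaf, and we let $Q_i$ be the path in the tree from $v_i$ to that leaf. In either case $Q_i$ is an induced path ending in a vertex of unique type, and $v_i$ is its only vertex that can be linked to $P$ or to another $Q_{i'}$. The links from $v_i$ to $P$ lie among three consecutive vertices.

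Number the types on each $Q_i$ from $1$ to at most $k$. By Ramsey's theorem, we may assume that the $v_i$ are pairwise linked or pairwise unlinked, that $D$ between types on $Q_i$ and $Q_{i'}$ depends only on their numbers and the order of $i$ and $i'$, and that $D$ between a type on $P$ and a numbered type on $Q_i$ does not depend on $i$. Listing $P$ in order, with each $Q_i$ inserted after the parent of $v_i$, shows that $P \cup \bigcup_i Q_i$ has width bounded in terms of $k$. This contradicts Lemma \ref{lem:few}(1).

Now form the digraph on the realized words of length $q$, with an edge from $x$ to $y$ if the last $q-1$ letters of $x$ are the first $q-1$ letters of $y$. Walks spell realized words, and directed paths spell reduced ones. Suppose there is no directed path with $n$ vertices. The induced path we found gives a walk using many types, and this walk meets fewer than $n$ strong components. So one strong component uses many types. Fix a vertex $x$ in it. Each of its other vertices lies on a closed walk through $x$ of length less than $2n$.

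Choose many such closed walks, each using a type not used by the earlier ones. By Ramsey's theorem, we may assume that they have the same length, and that $D$ between letters from two of them depends only on the positions of the letters and the order of the walks. Let $w$ be spelled by their concatenation. Then $P_w$ is allowed by Lemma \ref{lem:lift} and has many types, but its moving vertices induce a template of width bounded in terms of $n$ and $q$. This again contradicts Lemma \ref{lem:few}(1).
\end{proof}

Let $w$ be realized in an allowed labeled $j$-fold template. Let $G_w$ be the graph on the positions of $w$ with adjacency given by $D_\Lambda$, and let $S$ join consecutive positions. Then $G_w$ is switchable. Indeed, any switching embeds in a thickening of $P_w$, by moving to a new column at each $S$-edge that was not changed.

\begin{lemma} \label{lem:pump}
For each $t$, there is a bound on the length of $t$-chains in the graphs $G_w$ with $w$ reduced.
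\end{lemma}
\begin{proof}
Suppose not, and take a long $t$-chain $X_1 \subset X_2 \subset \cdots$. By thinning it, we may assume each block $Z_i = X_{i+1} \setminus X_i$ is large. At most $2t$ $S$-edges leave $Z_i$, so it contains a long interval of positions. Since $w$ is reduced, this interval has many labels. By Lemma \ref{lem:hubs}, applied to the corresponding part of $P_w$, the restriction of $D$ to $Z_i \times Z_i$ has many distinct rows. As $\rho(Z_i) \leq 2t$, there are $u_i,v_i \in Z_i$ that have no links leaving $Z_i$, and for which $D(u_i,\cdot) + D(v_i,\cdot)$ is nonzero and supported in $Z_i$.

Delete the fixed vertices of $P_w$, and encode the result along the chain as in Section \ref{sec:templates}, using at most $2^t + t$ classes. Being allowed and connected is an MSO property. Since the chain is long, two of the colored templates $X_i$ and $X_{i'}$ have the same MSO theory at the quantifier rank of this property. So we may repeat the letters between them $N$ times and still build an allowed connected template, of width bounded independently of $N$. Each repetition has its own copies of $u_i$ and $v_i$, and the sum of their rows in $D$ is nonzero and supported in their block. Thus $D$ has rank at least $N$, which gives \Word.
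\end{proof}

\section{Deciding linear clique-width}

We continue to assume that \Tree\ and \Word\ fail, until the final subsection. We will show that nested templates cannot be arbitrarily deep, while unbounded clique-width would let us build them to any depth.

\begin{definition}
Let $A$ be a $j$-fold template. For $2 \leq i \leq j$, a vertex $u$ is {\em raised at level $i$} if $D_{i-1}(u,x) \neq D_i(u,x)$ for some $x \in A$. A vertex $v$ is {\em deep} if, for every $1 \leq i < j$, some vertex that is raised at level $i+1$ can be reached from $v$ by a path of at most $q$ $i$-links.
\end{definition}

That $v$ is deep is witnessed by a subset of $A$ of size bounded in terms of $j$ and $q$.

\subsection{Bounding the depth}

\begin{lemma} \label{lem:depth}
For sufficiently large $j$, no allowed $j$-fold template has a deep vertex.
\end{lemma}
\begin{proof}
Let $A$ be an allowed $j$-fold template. We first show that each $u$ is raised at fewer than $2d$ levels. Otherwise, choose such levels $i_1 > \dots > i_d$, no two consecutive, with witnesses $x_1, \dots, x_d$. We build a binary tree in $A[2]$. At a node of depth $a-1$, the coordinates above $i_a$ have been fixed. Place at this node the copy of $x_a$ with those coordinates, and with all others equal to 1. For its two children, fix the coordinates $(i_a, i_a - 1)$ as $(2,1)$ and as $(1,2)$, and set any further coordinates above $i_{a+1}$ to 1. The copies of $u$ below the two children have adjacency $D_{i_a}(u,x_a)$ and $D_{i_a-1}(u,x_a)$ to the node, and these differ. Placing copies of $u$ at the leaves contradicts Lemma \ref{lem:stable}(2).

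Fix $v \in A$, and let $B_i(r)$ be the ball of radius $r \leq q$ around $v$ in the graph of $i$-links. We claim that for some $k$ depending only on $\CC$, the tuple $(D_i(u,\cdot), \dots, D_j(u,\cdot))$ takes at most $k$ values on $B_i(r)$. Flatten a breadth-first search tree of $B_i(r)$, use coordinate $i$ to index the columns, and set the later coordinates to 1. For each $x \in A$ and $i' \geq i$, add a copy of $x$ as a fixed vertex, such that $i'$ is the last coordinate in which it differs from each column. This gives an allowed template whose types determine the tuples, and Lemma \ref{lem:few}(2) proves the claim.

Let $c_r$ be the number of $1 \leq i < j$ such that some vertex of $B_i(r)$ is raised at level $i+1$. Then $c_0 < 2d$. If $B_{i+1}(r) \neq B_i(r)$, then some path of at most $r$ $(i+1)$-links from $v$ has a first edge that is not an $i$-link. This edge starts at a vertex of $B_i(r-1)$ that is raised at level $i+1$. So the levels split into at most $c_{r-1}+1$ intervals on which $B_i(r)$ is constant. In an interval starting at $i$, whether $u$ is raised at a given later level depends only on $(D_i(u,\cdot), \dots, D_j(u,\cdot))$. Therefore
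\[ c_r \leq 2dk(c_{r-1}+1). \]
This bounds $c_q$ independently of $j$. But if $v$ is deep, then $c_q = j-1$.
\end{proof}

\subsection{Increasing the depth}

\begin{lemma} \label{lem:iterate}
Suppose $\CC$ has unbounded clique-width. Then for all $j$ and $n$, some allowed labeled $j$-fold template realizes a reduced word of length at least $n$ using only paths of deep vertices.
\end{lemma}
\begin{proof}
For $j=1$ every vertex is deep. So this case follows by applying, in order, Lemma \ref{lem:start}, Proposition \ref{prop:find}, Lemma \ref{lem:hubs}, and Lemma \ref{lem:reduced}.

Suppose the lemma holds for $j$, with words $w_1, w_2, \dots$ of increasing length. By Lemma \ref{lem:pump}, a non-principal ultraproduct of the $G_{w_l}$ is infinite and chain-free. By Proposition \ref{prop:find} and Lemmas \ref{lem:hubs} and \ref{lem:reduced}, some pure template $K$ occurring in it realizes a reduced word $w'$ of length at least $n$. Write $e_K$ and $D_K$ for the functions of $K$. Let $\Omega$ consist of one induced path of links in $K$ for each factor of $w'$ of length $q$, and one single-vertex path for each type of $K$.

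Let $m$ be large. By \L o\'s's theorem, for some $w = w_l$ we find $K[m]$ in a switching of $G_w$, with $S$-edges only between linked vertices of the same column. Let $A$ be the labeled $j$-fold template realizing $w$. Let $A^+$ consist of many disjoint copies of $A$, where between different copies all of $D_0, \dots, D_j$ are given by the function $D_j$ of $A$. Then $A^+$ is allowed, since different copies can use disjoint ranges of the last coordinate. We will lift the paths of $\Omega$ to $A^+$, repeatedly passing to a large subset of the $m$ columns.

The copy of a path of $\Omega$ in column $a$ splits into maximal {\em segments} connected by $S$-edges, and we may assume it splits in the same way in every column. For each segment $\sigma$ of each path, $\sigma^a$ is an interval of positions of $w$. Extend it to an interval of length $q$. We may assume that $\sigma^a$ lies in this interval in the same way for every $a$, so that these intervals are distinct. In a separate copy of $A$ for each pair $(\sigma,a)$, choose an induced path $R_\sigma^a$ of deep vertices realizing the factor on this interval. For $z \in \sigma$, let $\hat z^a \in R^a_\sigma$ be the vertex corresponding to the position $z^a$. (A vertex lying on several paths of $\Omega$ is lifted once for each.)

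Fix $\sigma$. Since $w$ is reduced, the paths $R_\sigma^a$ have distinct sequences of labels. So we may assume that at some one position, their vertices $u_\sigma^a$ have distinct labels. The rows of $D_\Lambda$ are distinct, and $D_\Lambda$ is the adjacency matrix between two disjoint sets in $A[2]$. By Lemma \ref{lem:stable}(3), we may therefore assume there is a labeled vertex $x_\sigma^a$ in the same copy of $A$ as $R_\sigma^a$ such that
\begin{equation} \label{eq:raise}
D_j(u_\sigma^a, x_\sigma^a) \neq D_j(u_\sigma^b, x_\sigma^a) \quad \text{whenever } a \neq b.
\end{equation}

Let $Z^a$ be the union over all $\sigma$ of the path $R_\sigma^a$, the vertex $x_\sigma^a$, and witnesses that the vertices of $R_\sigma^a$ are deep. The size of $Z^a$ is bounded independently of $m$. By Ramsey's theorem, we may assume that the $Z^a$, with their named vertices, are copies of a single $j$-fold template $Z$, and that for $a < b$ the value $D_j(y^a,z^b)$ depends only on $y,z \in Z$. Call this value $D_{j+1}(y,z)$. It is symmetric, since otherwise $A^+[1]$ would contain a large half-graph. So $Z$ is now a $(j+1)$-fold template. It is allowed, because $(z,s,a) \mapsto (z^a,s)$ embeds $Z[q]$ in $A^+[q]$.

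By \eqref{eq:raise}, each $u_\sigma$ is raised at level $j+1$. It can be reached from any vertex of $R_\sigma$ by fewer than $q$ $j$-links, so every $\hat z$ is deep in $Z$.

Label $\hat z$ by the type of $z$ in $K$. For all $a$ and $b$, the value $D_j(\hat y^a, \hat z^b)$ is the adjacency of $y^a$ and $z^b$ in $G_w$, provided that these positions are distinct. No pair from different columns was switched, so $D_{j+1}(\hat y,\hat z) = D_K(y,z)$. Thus we have a labeling of $Z$.

It remains to check that each path of $\Omega$ lifts to an induced path of $(j+1)$-links. Let $y \neq z$ lie on such a path. If they form an $S$-edge, then they are linked in $K$. Also $\hat y$ and $\hat z$ are consecutive on some $R_\sigma$, and so are $j$-linked and hence $(j+1)$-linked. If they do not form an $S$-edge, then $\hat y$ and $\hat z$ are non-consecutive on some $R_\sigma$ or lie in different copies of $A$, and so are not $j$-linked. As the pair was not switched, $D_j(\hat y,\hat z) = e_K(y,z)$. So $\hat y$ and $\hat z$ are $(j+1)$-linked exactly when $e_K(y,z) \neq D_K(y,z)$. Therefore $Z$ realizes $w'$ using only paths of deep vertices.
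\end{proof}

\subsection{The algorithm}

\begin{theorem} \label{thm:main}
A finitely based stable class has unbounded linear clique-width if and only if it satisfies \Tree\ or \Word.
\end{theorem}
\begin{proof}
$(\Leftarrow)$ This is immediate for \Tree, and is Proposition \ref{prop:word} for \Word.

$(\Rightarrow)$ Suppose both fail. Since the linear clique-width is unbounded and \Tree\ fails, the clique-width is unbounded. Then Lemma \ref{lem:iterate} contradicts Lemma \ref{lem:depth}.
\end{proof}

\begin{theorem} \label{thm:decide}
Given a finite $\BB$ such that $\Av(\BB)$ is stable, it is decidable whether $\Av(\BB)$ has bounded linear clique-width. If it does, then its maximum linear rank-width is computable from $\BB$.
\end{theorem}
\begin{proof}
Apply Proposition \ref{prop:bounded} for $w = 0, 1, 2, \dots$, while running the searches of Propositions \ref{prop:tree} and \ref{prop:word} in parallel. If the width is bounded, then the first search stops at its maximum and the other two never stop. Otherwise the first search never stops, and by Theorem \ref{thm:main} one of the others does.
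\end{proof}

\section{Questions}

Section \ref{sec:recognize} does not use stability, so our algorithm is correct on every finite basis for which it halts.

\begin{question}
Is bounded linear clique-width decidable for all finitely based graph classes?
\end{question}

A natural approach is to let $D$ be asymmetric, so that the columns of a thickening are ordered. But Lemma \ref{lem:depth} then fails as stated, since a sequence of consecutive half-graphs can be thickened repeatedly with no real gain in depth.

\begin{question}
Is bounded clique-width decidable for finitely based stable classes?
\end{question}

Theorem \ref{thm:main} settles this for the classes in which \Tree\ fails, since there the two widths are bounded together. Finally, our use of ultrapowers gives no estimate of the running time.

\begin{question}
When a stable class $\Av(\BB)$ has bounded linear clique-width, is the width bounded by an elementary function of the size of $\BB$?
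\end{question}

\end{document}
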